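\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\| #1 \|}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sech}{sech}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{assumptionU}{Assumption U}

\numberwithin{equation}{section}

\title[Failure of inviscid damping near Poiseuille flow]{Failure of nonlinear inviscid damping near Poiseuille flow in an infinite channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
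We prove that nonlinear inviscid damping fails, at every regularity, for plane Poiseuille flow in an infinite channel. For an open set of perturbations, which contains entire functions that are arbitrarily small in Sobolev and analytic norms, the transverse velocity of the Euler flow stays away from zero for all time. Damping also fails for every strictly concave profile that vanishes at both walls. The obstruction is a conserved functional whose quadratic part is positive, but which is negative on long waves. Its constrained minimizers form nonlinearly stable sets of solitary waves, of every size, that travel against the Poiseuille stream. Small waves are shown to have the speed and shape of a modified Korteweg--de Vries soliton with a logarithmic correction.
\end{abstract}

\maketitle

\section{Introduction}
We consider the incompressible Euler equations
\begin{equation}\label{eq:euler}
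\omega_t+u\cdot\nabla\omega=0,\qquad \omega=\partial_xu_2-\partial_yu_1,\qquad \nabla\cdot u=0,
\end{equation}
in the channel \(\Omega=\R\times I\), \(I=(-1,1)\), with \(u_2=0\) on the walls. Plane Poiseuille flow is the steady solution \(u=(U(y),0)\) with
\[
U(y)=\tfrac12(1-y^2).
\]
Its vorticity is \(y\). A localized perturbation is described by its vorticity \(\zeta\) and stream function \(\psi\):
\begin{equation}\label{eq:perturbation}
\omega=y+\zeta,\qquad u=(U+\psi_y,-\psi_x),\qquad -\Delta\psi=\zeta,\qquad \psi|_{\partial\Omega}=0.
\end{equation}
Inviscid damping is the relaxation of small perturbations to a shear flow, and it requires that \(u_2(t)\to0\) as \(t\to\infty\). We ask whether this happens whenever the initial perturbation is sufficiently small and smooth.

\subsection{Background}
Poiseuille flow has monotone vorticity, and is therefore Lyapunov stable by Arnold's method \cite{arnold}. Wei, Zhang and Zhao \cite{wzz} proved inviscid damping for the equation linearized at this flow. Nonlinear damping was established by Bedrossian and Masmoudi \cite{bm} near Couette flow, and by Ionescu and Jia \cite{ij} and Masmoudi and Zhao \cite{mz} near monotone flows. These theorems concern periodic perturbations of Gevrey regularity, and do not cover the Poiseuille profile.

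The usual way to disprove damping is to find steady or traveling waves close to the shear flow, as Lin and Zeng \cite{lz} did for Couette flow. Castro and Lear \cite{cl} constructed periodic traveling waves whose vorticity is close to that of Poiseuille flow in \(H^s\), \(s<\frac32\). At high regularity the evidence points in the opposite direction: Coti Zelati, Elgindi and Widmayer \cite{cew} proved that, at a fixed period, all traveling waves close to Poiseuille flow in \(H^s\), \(s>5\), are shear flows.

The infinite channel has been studied more recently. Guo and Luo \cite{gl} obtain asymptotic stability for a class of shear flows at Yudovich regularity, through the escape of vorticity to spatial infinity. Steady flows that stay away from stagnation are parallel by a theorem of Hamel and Nadirashvili \cite{hn}, and further results on rigidity and flexibility are found in \cite{glq,hxz}. Solitary waves in a channel have been constructed for piecewise constant vorticity \cite{msw}. For Poiseuille flow, the formal long-wave theory of Pedley and Stephanoff \cite{ps} gives a \emph{linear} Korteweg--de Vries equation in a straight channel, since the quadratic contributions of the two walls cancel. A related formal theory with critical layers at both walls is given in \cite{dg}. We know of no earlier obstruction to damping near Poiseuille flow for perturbations that are small in strong norms, and of no proof that this flow carries solitary waves.

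\subsection{Results}
A \emph{solution} will be a function \(\zeta\in L^\infty_{\rm loc}(\R;L^2\cap L^\infty(\Omega))\) such that \(\omega\) is constant along the trajectories of \(u\). The field \(u\) is then bounded and log-Lipschitz, and its flow preserves area. Yudovich's method \cite{yudovich,mp} gives a unique global solution for every datum \(\zeta_0\in L^2\cap L^\infty(\Omega)\).

\begin{theorem}[Failure of damping]\label{thm:damping}
There is an open set \(\mathcal O\subset L^2(\Omega)\), containing the functions
\begin{equation}\label{eq:data}
\zeta_\eps(x,y)=\eps\exp(-\eps^2x^2/6),\qquad 0<\eps\le1,
\end{equation}
such that every solution with initial datum in \(\mathcal O\cap L^\infty(\Omega)\) satisfies
\begin{equation}\label{eq:nodamping}
\inf_{t\in\R}\ \sup_{x_0\in\R}\ \int_{x_0}^{x_0+1}\!\!\int_I |u_2(t,x,y)|^2\,dy\,dx>0 .
\end{equation}
\end{theorem}

For these data, \(u_2\) does not tend to zero in any \(L^p(\Omega)\), not even along a sequence of times. The functions \eqref{eq:data} are entire and independent of \(y\). For every \(\rho>0\) they satisfy \(\norm{e^{\rho|D_x|}\zeta_\eps}_{L^2}=O(\eps^{1/2})\), so they tend to zero in all Sobolev, Gevrey and analytic norms based on \(L^2\). The proof also shows that a damping theorem for periodic perturbations cannot be uniform in the period, see Corollary~\ref{cor:periodic}.

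The set \(\mathcal O\) contains coherent structures. A \emph{solitary wave} of speed \(c\) is a nonzero solution of the form \(\zeta(x-ct,y)\) whose profile tends to zero as \(|x|\to\infty\).

\begin{theorem}[Stable solitary waves]\label{thm:waves}
For every \(\mu>0\) there is a nonempty, translation invariant set \(\M_\mu\subset\mathcal O\) with the following properties.
\begin{enumerate}[label=\normalfont(\roman*)]
\item Each \(\zeta\in\M_\mu\) is the profile of a solitary wave of speed \(c<0\). It is Lipschitz continuous, with \(|y+\zeta|\le1\) and \(\frac12\norm{\zeta}_{L^2}^2=\mu\).
\item For every \(\eta>0\) there is \(\delta>0\) such that all solutions with \(\dist_{L^2}(\zeta(0),\M_\mu)<\delta\) satisfy \(\dist_{L^2}(\zeta(t),\M_\mu)<\eta\) for all \(t\in\R\).
\item Let \(\ell=\log(1/\mu)\). As \(\mu\to0\), uniformly over \(\zeta\in\M_\mu\),
\[
c=-\big(\tfrac{15}{128}+o(1)\big)\mu^2\ell^2,\qquad \norm{\zeta}_{L^\infty}\simeq\mu\ell^{1/2},
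\]
and, for some \(x_0\in\R\) and one choice of sign,
\[
\Big\|\zeta\pm\sqrt{\tfrac{15}{32}}\,\mu\ell^{1/2}\sech\big(\tfrac{15}{16}\mu\ell\,(x-x_0)\big)\Big\|_{L^2(\Omega)}=o(\mu^{1/2}).
\]
\end{enumerate}
\end{theorem}

Here and below, \(\lesssim\) denotes an inequality up to a constant factor, and \(\simeq\) a two-sided one.

\subsection{Method}
Extend \(U\) to \(\R\) by the same formula, let \(U_+=\max(U,0)\), and let \(\sigma\) be a primitive of \(U_+\). For \(y\in I\) and \(z\in\R\), put
\begin{equation}\label{eq:G}
G(y,z)=\int_0^z\big(\sigma(y+s)-\sigma(y)\big)\,ds=\int_0^z(z-s)\,U_+(y+s)\,ds .
\end{equation}
The functionals
\[
\E(\zeta)=\int_\Omega G(y,\zeta)-\frac12\int_\Omega\zeta\psi,\qquad \Q(\zeta)=\frac12\int_\Omega\zeta^2
\]
are conserved. They are a pseudo-energy and a pseudo-momentum of the kind introduced by Arnold \cite{arnold} and developed by McIntyre and Shepherd \cite{ms}. We take
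\[
\mathcal O=\{\zeta\in L^2(\Omega)\colon \E(\zeta)<0\}.
\]
The quadratic part of \(\E\) is positive, and we deduce from this that \(\psi\) cannot become uniformly small while \(\E\) remains negative. On the other hand, the quadratic part degenerates on long transverse displacements of the flow, because \(U\) vanishes at both walls. On such displacements the cubic part cancels by symmetry, and the quartic part turns out to be negative. This gives Theorem~\ref{thm:damping}, which is proved in Section~\ref{sec:damping}.

The solitary waves are the solutions of the minimization problem
\begin{equation}\label{eq:Gamma}
\Gamma_\mu=\inf\{\E(\zeta)\colon \zeta\in\A,\ \Q(\zeta)\le\mu\},\qquad \A=\{\zeta\in L^2(\Omega)\colon |y+\zeta|\le1\}.
\end{equation}
We denote the set of minimizers by \(\M_\mu\). The scheme in Section~\ref{sec:cc}, with a long-wave trial function, subadditivity and concentration--compactness, is that of Lions \cite{lions}, Cazenave and Lions \cite{cazenave} and Weinstein \cite{weinstein}. It has been applied to vortices in an irrotational background in, for example, \cite{burton,abe,dong}. In Section~\ref{sec:small} we prove matching upper and lower bounds for \(\E\). They show that the effective potential of a displacement \(a(x)\) is \(-\frac14a^4\log(1/|a|)\), where the logarithm comes from the divergence of \(\int dy/U\) at the walls.

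\subsection{Discussion}
The supremum over \(x_0\) in \eqref{eq:nodamping} follows the disturbance along the channel. The result is therefore compatible with decay on fixed compact sets through escape to infinity.

We do not decide whether damping holds at a \emph{fixed} period. The same applies to perturbations that are small in norms with weights in \(x\), and to small smooth perturbations supported away from the walls. In Theorem~\ref{thm:waves} it is the set \(\M_\mu\) that is shown to be stable. Part (iii) identifies its elements asymptotically, but we do not prove uniqueness.

\subsection{Other profiles}
Neither the explicit form nor the symmetry of the Poiseuille profile is needed for damping to fail.

\begin{assumptionU}
The profile \(U\in C^\infty([-1,1])\) satisfies \(U(-1)=U(1)=0\) and \(U''<0\) on \([-1,1]\).
\end{assumptionU}

Under this assumption the first relation in \eqref{eq:perturbation} reads \(\omega=-U'+\zeta\). In Section~\ref{sec:general} we prove the following theorem, in which the data are also small in \(L^1\).

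\begin{theorem}\label{thm:general}
Let \(U\) satisfy Assumption U. There is an open set \(\mathcal O\subset L^2(\Omega)\) such that \eqref{eq:nodamping} holds for all solutions with data in \(\mathcal O\cap L^\infty(\Omega)\). For every \(k\), this set contains functions of arbitrarily small \(W^{k,1}\cap W^{k,\infty}\)-norm. If \(U\) is entire, the same is true for each of the analytic norms
\[
\norm{\zeta}_\rho=\sum_{\gamma\in\mathbb N_0^2}\frac{\rho^{|\gamma|}}{\gamma!}\big(\norm{\partial^\gamma\zeta}_{L^1}+\norm{\partial^\gamma\zeta}_{L^\infty}\big),\qquad\rho>0.
\]
\end{theorem}

\section{Preliminaries}\label{sec:prelim}
Until Section~\ref{sec:general}, \(U\) is the Poiseuille profile.

\subsection{Functional-analytic setting}
We write \(\norm{\cdot}_p\) for the \(L^p\)-norm on \(\Omega\), or on \(\R\) for functions of \(x\) alone, and \(\langle\cdot,\cdot\rangle\) for the inner product of \(L^2(\Omega)\). Let \(K\) be the inverse of the Dirichlet Laplacian \(-\Delta\), so that \(\psi=K\zeta\). It is self-adjoint on \(L^2(\Omega)\), with \(0\le K\le4/\pi^2\), and it maps \(L^2(\Omega)\) boundedly into \(H^2\cap H^1_0(\Omega)\). In particular, if \(\zeta_n\rightharpoonup\zeta\) in \(L^2(\Omega)\), then \(K\zeta_n\to K\zeta\) uniformly on bounded subsets of \(\Omega\).

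By \eqref{eq:G}, the function \(G\) is convex in \(z\), with \(0\le G\le z^2/4\) and \(|G_z|\le|z|/2\). Hence \(\E\) is Lipschitz continuous on bounded subsets of \(L^2(\Omega)\), and \(\mathcal O\) is open. The set \(\A\) is closed and convex, and it contains \(0\).

\begin{lemma}[Conservation laws]\label{lem:conservation}
The quantities \(\E(\zeta(t))\), \(\Q(\zeta(t))\) and \(\dist_{L^2}(\zeta(t),\A)\) are constant along every solution.
\end{lemma}

The proof is given in Appendix~\ref{app:conservation}. We also need three classical inequalities of Hardy type.

\begin{lemma}\label{lem:hardy}
Every \(\phi\in H^1_0(I)\) satisfies
\[
\int_I\frac{\phi^2}{U}\le\int_I\phi'^2\qquad\text{and}\qquad\int_I\frac{\phi^2}{U^2}\le4\int_I\phi'^2 .
\]
If moreover \(\int_I\phi=0\), then \(\int_I\phi^2/U\le\frac13\int_I\phi'^2\).
\end{lemma}

\begin{proof}
For smooth \(v>0\) on \(I\) and \(\phi\in C_c^\infty(I)\), integration by parts gives
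\begin{equation}\label{eq:groundstate}
\int_I\Big(\phi'^2+\frac{v''}{v}\phi^2\Big)=\int_I v^2\big((\phi/v)'\big)^2\ge0 .
\end{equation}
The choices \(v=U\) and \(v=\sqrt U\) give the first two inequalities.

For the third, expand \(\phi'=\sum_{n\ge1}c_nP_n\) in orthonormal Legendre polynomials. Legendre's equation \((2UP_n')'=-n(n+1)P_n\) yields
\[
\phi=-\sum_{n\ge1}\frac{2c_nUP_n'}{n(n+1)},\qquad \int_I\frac{\phi^2}U=\sum_{n\ge1}\frac{2c_n^2}{n(n+1)}.
\]
Since \(\int_I\phi=-\int_Iy\phi'\), the additional hypothesis means that \(c_1=0\).
\end{proof}

From \(\frac12(1-|y|)\le U\le1-|y|\) and direct integration we have, for \(0<s\le\frac12\),
\begin{equation}\label{eq:Uintegrals}
2s\le|\{U<s\}|\le4s,\qquad \int_{\{U\ge s\}}\frac{dy}U=2\log\frac1s+O(1),\qquad \int_{\{U\ge s\}}\frac{dy}{U^2}\lesssim\frac1s,
\end{equation}
where all sets are subsets of \(I\).

\subsection{Long waves}
For every \(\varphi\in H^1_0(\Omega)\), completing the square gives
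\begin{equation}\label{eq:dual}
\E(\zeta)\le\int_\Omega\Big(G(y,\zeta)-\varphi\zeta+\tfrac12|\nabla\varphi|^2\Big),\qquad\text{with equality if }\varphi=K\zeta .
\end{equation}
We use this with \(\varphi=a(x)U(y)\), where \(a\in H^1(\R)\). Since \(\int_IU'^2=\int_IU=\frac23\) and \(\int_IU^2=\frac4{15}\), we obtain
\begin{equation}\label{eq:longwave}
\E(\zeta)\le\tfrac2{15}\norm{a'}_2^2+\int_\Omega g(y,a,\zeta),\qquad g(y,a,z)=G(y,z)-aUz+\tfrac12a^2U .
\end{equation}

Suppose now that \(|y+z|\le1\). Then \(G=\frac12Uz^2-\frac16yz^3-\frac1{24}z^4\). With \(b=z-a\), the identity \(z^3-a^3=3a^2b+(z+2a)b^2\) gives
\begin{equation}\label{eq:gexpansion}
g(y,a,z)+\tfrac16ya^3=\tfrac12Ub^2-\tfrac12ya^2b-\tfrac16y(z+2a)b^2-\tfrac1{24}z^4 .
\end{equation}
By concavity, \(U(y+sz)\ge(1-s)U(y)\) for \(0\le s\le1\). Thus \eqref{eq:G} also shows that
\begin{equation}\label{eq:Glower}
G(y,z)\ge\tfrac13U(y)z^2\qquad\text{if }|y+z|\le1 .
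\end{equation}

\section{Failure of damping}\label{sec:damping}
We first show that negative values of \(\E\) prevent the stream function from becoming small, and then that the data \eqref{eq:data} have negative pseudo-energy.

\subsection{Excluding vanishing}

\begin{lemma}\label{lem:sup}
If \(\zeta\in L^2(\Omega)\) and \(\E(\zeta)<0\), then
\[
\norm{K\zeta}_\infty\ge\frac{\E(\zeta)^2}{2\Q(\zeta)^2}.
\]
\end{lemma}

\begin{proof}
Let \(\psi=K\zeta\) and \(\lambda=(2\norm{\psi}_\infty)^{1/2}\). We claim that, at every point of \(\Omega\) and for all \(z\in\R\),
\begin{equation}\label{eq:pointwise}
G(y,z)+\tfrac\lambda2z^2-\psi z\ge-\frac{\psi^2}{2U}.
\end{equation}
If \(|z|\ge\lambda\), then \(\frac\lambda2z^2\ge|\psi z|\), and the left-hand side is nonnegative. If \(|z|\le\lambda\), then \(G(y,z)\ge\frac12(U-\lambda)z^2\), because \(U_+\) is \(1\)-Lipschitz. The left-hand side is then at least \(\frac12Uz^2-\psi z\), which proves the claim.

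The equality case of \eqref{eq:dual} and Lemma~\ref{lem:hardy} now give
\[
\E(\zeta)+\lambda\Q(\zeta)\ge\frac12\int_\Omega\Big(|\nabla\psi|^2-\frac{\psi^2}U\Big)\ge0 .
\]
Hence \(\lambda\ge-\E(\zeta)/\Q(\zeta)\).
\end{proof}

\begin{lemma}\label{lem:vanishing}
Let \(\{\zeta_n\}\) be bounded in \(L^2(\Omega)\), with \(\limsup\E(\zeta_n)<0\). After translations in \(x\), a subsequence converges weakly to a nonzero limit.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:sup} there are \(\delta>0\) and points \((x_n,y_n)\) such that \(|K\zeta_n(x_n,y_n)|\ge\delta\) for large \(n\). Translate so that \(x_n=0\), and extract a weakly convergent subsequence with limit \(\zeta\). Since \(K\zeta_n\to K\zeta\) uniformly on bounded sets, \(K\zeta\ne0\).
\end{proof}

\subsection{Data of negative pseudo-energy}

\begin{lemma}\label{lem:shift}
If \(\zeta(x,y)=a(x)\), where \(a\in H^1(\R)\) and \(|a|\le2\), then
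\[
\E(\zeta)\le\int_\R\Big(\frac2{15}a'^2-\frac{a^4}{24}+\frac{|a|^5}{120}\Big)dx .
\]
\end{lemma}

\begin{proof}
For \(|s|\le2\) we have \(\int_IU_+(y+s)\,dy=\frac23-\frac12s^2+\frac16|s|^3\). By \eqref{eq:G},
\[
\int_Ig(y,a,a)\,dy=\int_0^a(a-s)\Big(-\frac{s^2}2+\frac{|s|^3}6\Big)ds=-\frac{a^4}{24}+\frac{|a|^5}{120}.
\]
The lemma follows from \eqref{eq:longwave}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:damping}]
The function \(a=\eps\exp(-\eps^2x^2/6)\) satisfies \(|a|\le1\) and \(\norm{a'}_2^2=\frac{\sqrt2}6\norm{a}_4^4\). Lemma~\ref{lem:shift} gives
\begin{equation}\label{eq:negative}
\E(\zeta_\eps)\le\Big(\frac{\sqrt2}{45}-\frac1{30}\Big)\norm{a}_4^4=-\frac{3-2\sqrt2}{90}\norm{a}_4^4<0,
\end{equation}
so \(\zeta_\eps\in\mathcal O\).

Let \(\zeta\) be a solution with \(\zeta(0)\in\mathcal O\), and suppose that the supremum in \eqref{eq:nodamping} tends to zero along a sequence \(t_n\). By Lemma~\ref{lem:conservation}, we may apply Lemma~\ref{lem:vanishing} to \(\{\zeta(t_n)\}\). A subsequence of translates therefore converges weakly to some \(\zeta_*\ne0\). The corresponding translates of \(u_2(t_n)=-\partial_xK\zeta(t_n)\) tend to zero in \(L^2\) on bounded sets, so \(K\zeta_*\) is independent of \(x\). Since \(K\zeta_*\in L^2(\Omega)\), this forces \(\zeta_*=0\), a contradiction.
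\end{proof}

\subsection{Long periods}
In the periodic channel \((\R/L\Z)\times I\) the flux is conserved, so the representation \eqref{eq:perturbation} remains valid for all time.

\begin{corollary}\label{cor:periodic}
There is a constant \(C\) with the following property. If \(0<\eps\le1\) and \(L\ge C\eps^{-7}\), then the \(L\)-periodic solution with datum \(\sum_{j\in\Z}\zeta_\eps(x+jL,y)\) satisfies \(\inf_t\norm{u_2(t)}_{L^2}>0\).
\end{corollary}

\begin{proof}
Lemmas~\ref{lem:conservation}, \ref{lem:sup} and \ref{lem:shift} hold, with the same proofs, when all integrals are taken over one period. As \(\eps L\to\infty\), each of the integrals of \(a'^2\), \(a^2\), \(a^4\) and \(|a|^5\) for the periodized datum is asymptotic to its value on the line, uniformly in \(\eps\). For large \(C\), the computation in \eqref{eq:negative} thus gives \(-\E\gtrsim\eps^3\) and \(\Q\simeq\eps\). It follows that \(\norm{\psi(t)}_\infty\gtrsim\eps^4\) for all \(t\).

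If \(\norm{u_2(t_n)}_{L^2}\to0\), then a subsequence of \(\psi(t_n)\) converges weakly in \(H^2\), and uniformly, to a function \(\psi_*(y)\) vanishing at \(y=\pm1\). Consequently,
\[
\eps^8\lesssim\norm{\psi_*}_\infty^2\lesssim\int_I|\psi_*''|^2\,dy\le\frac{2\Q}L\lesssim\frac\eps L .
\]
This is impossible when \(C\) is large.
\end{proof}

\section{Concentration--compactness}\label{sec:cc}
This section contains the proof of Theorem~\ref{thm:waves} (i) and (ii).

\subsection{Bounds for the infimum}
Clearly \(\Gamma_\mu\ge-4\mu/\pi^2\). The data \eqref{eq:data} do not belong to \(\A\), so a different trial function is needed for the upper bound. We choose one that will prove to be asymptotically optimal.

\begin{lemma}\label{lem:trial}
Let \(a\in H^1(\R)\) and \(\alpha=\norm{a}_\infty\in(0,\frac14]\). There is \(\zeta\in\A\) with \(\Q(\zeta)\le\norm{a}_2^2\) and
\[
\E(\zeta)\le\tfrac2{15}\norm{a'}_2^2-\tfrac14\log(1/\alpha)\norm{a}_4^4+C\alpha^2\norm{a}_2^2,
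\]
where \(C\) is an absolute constant.
\end{lemma}

\begin{proof}
Let \(J=\{y\in I\colon U\ge2\alpha\}\), a symmetric interval. Define
\[
\zeta=a+b,\qquad b=\frac{a^2y}{2U},\qquad\text{for }y\in J,
\]
and \(\zeta=0\) otherwise. On \(J\) we have \(|b|\le|a|/4\), so \(|\zeta|\le U\le1-|y|\) and \(\zeta\in\A\). Since \(b\) is odd in \(y\) and \(\int_J|y|U^{-2}\,dy\le1/\alpha\),
\[
\int_I\zeta^2\,dy=|J|a^2+\int_Jb^2\,dy\le(2-4\alpha)a^2+\frac{a^4}{4\alpha}\le2a^2 .
\]
This is the bound for \(\Q\).

On \(I\setminus J\) we have \(g=\frac12a^2U\), whose integral is \(O(\alpha^2a^2)\). On \(J\) the term \(\frac16ya^3\) has integral zero, so \eqref{eq:gexpansion} and \eqref{eq:Uintegrals} give
\[
\int_Jg\,dy\le-\frac{a^4}8\int_J\frac{y^2}U\,dy+C|a|^5\int_J\frac{dy}{U^2}\le-\frac{a^4}4\log\frac1\alpha+C\alpha^2a^2 .
\]
In the last step we used \(y^2=1-2U\). Now apply \eqref{eq:longwave}.
\end{proof}

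The limiting problem is the ground state problem for the one-dimensional cubic equation. We state the classical result in our normalization.

\begin{proposition}[\cite{cazenave}]\label{prop:cubic}
For real \(A\in H^1(\R)\), let \(\E_0(A)=\frac2{15}\norm{A'}_2^2-\frac14\norm{A}_4^4\). Then \(\E_0(A)\ge-\frac5{128}\norm{A}_2^6\). For \(\norm{A}_2=1\), equality holds exactly for the translates of \(\pm A_*\), where
\[
A_*(X)=\sqrt{\tfrac{15}{32}}\,\sech\big(\tfrac{15}{16}X\big),\qquad \tfrac2{15}\norm{A_*'}_2^2=\tfrac5{128}.
\]
If \(\norm{A_n}_2\to1\) and \(\E_0(A_n)\to-\frac5{128}\), then \(A_n\to A_*\) in \(H^1(\R)\), up to translations and signs.
\end{proposition}

With \(\ell=\log(1/\mu)\), we use the scaling
\begin{equation}\label{eq:scaling}
a(x)=\mu\ell^{1/2}A(\mu\ell x),
\end{equation}
under which
\[
\norm{a}_2^2=\mu\norm{A}_2^2,\qquad \norm{a'}_2^2=\mu^3\ell^2\norm{A'}_2^2,\qquad \ell\norm{a}_4^4=\mu^3\ell^2\norm{A}_4^4 .
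\]
For \(A=A_*\) we have \(\log(1/\alpha)=\ell+O(\log\ell)\) and \(\alpha^2\norm{a}_2^2\simeq\mu^3\ell\). Lemma~\ref{lem:trial} therefore gives
\begin{equation}\label{eq:upper}
\Gamma_\mu\le-\big(\tfrac5{128}+o(1)\big)\mu^3\ell^2\qquad\text{as }\mu\to0 .
\end{equation}
Since \(\Gamma_\mu\) is nonincreasing in \(\mu\), it is negative for every \(\mu>0\).

\subsection{Excluding dichotomy}
Fix \(\mu>0\), and put
\[
\mathcal F=\E+\nu\Q,\qquad \nu=-\Gamma_\mu/\mu>0 .
\]

\begin{lemma}[Subadditivity]\label{lem:subadditive}
If \(\zeta\in\A\) and \(\Q(\zeta)\le\mu\), then \(\mathcal F(\zeta)\ge0\). The inequality is strict when \(0<\Q(\zeta)<\mu\).
\end{lemma}

\begin{proof}
The cases \(\Q(\zeta)=0\) and \(\Q(\zeta)=\mu\) are clear. Otherwise, let \(\tau=\mu/\Q(\zeta)>1\) and \(\zeta^\tau(x,y)=\zeta(x/\tau,y)\). Then \(\zeta^\tau\in\A\), and the stretching multiplies both \(\Q\) and \(\int_\Omega G\) by \(\tau\). Using the unitary Fourier transform in \(x\) and the orthonormal Dirichlet eigenfunctions in \(y\), we find
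\[
\langle\zeta^\tau,K\zeta^\tau\rangle=\tau\sum_{n\ge1}\int_\R\frac{|\hat\zeta(\xi,n)|^2}{\xi^2/\tau^2+n^2\pi^2/4}\,d\xi>\tau\langle\zeta,K\zeta\rangle .
\]
Hence \(\Gamma_\mu\le\E(\zeta^\tau)<\tau\E(\zeta)\), which says that \(\mathcal F(\zeta)>0\).
\end{proof}

\begin{lemma}[Compactness]\label{lem:compact}
Let \(\zeta_n\in\A\) satisfy \(\limsup\Q(\zeta_n)\le\mu\) and \(\E(\zeta_n)\to\Gamma_\mu\). After translations in \(x\), a subsequence converges in \(L^2(\Omega)\) to a minimizer \(\zeta\), and \(\Q(\zeta)=\mu\).
\end{lemma}

\begin{proof}
After multiplying \(\zeta_n\) by numbers in \((0,1]\) that tend to \(1\), we may assume that \(\Q(\zeta_n)\le\mu\). By Lemma~\ref{lem:vanishing} we may also assume that \(\zeta_n\rightharpoonup\zeta\ne0\). Then \(\zeta\in\A\) and \(\Q(\zeta)\le\mu\).

Let \(\chi\) be the characteristic function of \(\{|x|<R\}\). Both \(\chi\zeta_n\) and \((1-\chi)\zeta_n\) belong to \(\A\), and
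\begin{equation}\label{eq:split}
\mathcal F(\zeta_n)=\mathcal F(\chi\zeta_n)+\mathcal F((1-\chi)\zeta_n)-\langle K\chi\zeta_n,(1-\chi)\zeta_n\rangle .
\end{equation}
The left-hand side has a nonpositive upper limit. The second term on the right is nonnegative by Lemma~\ref{lem:subadditive}.

The operator \(\chi K\) is compact on \(L^2(\Omega)\), and so is its adjoint \(K\chi\). Thus \(K\chi\zeta_n\to K\chi\zeta\) strongly. The local terms in \(\mathcal F\) are convex and continuous, hence weakly lower semicontinuous. Passing to the limit in \eqref{eq:split}, we obtain
\[
\mathcal F(\chi\zeta)\le\langle K\chi\zeta,(1-\chi)\zeta\rangle .
\]
Letting \(R\to\infty\) gives \(\mathcal F(\zeta)\le0\). Since \(\zeta\ne0\), Lemma~\ref{lem:subadditive} shows that \(\Q(\zeta)=\mu\). The convergence is therefore strong, and \(\E(\zeta)=\Gamma_\mu\).
\end{proof}

In particular, \(\M_\mu\) is a nonempty subset of \(\mathcal O\), and \(\Q=\mu\) on \(\M_\mu\).

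\subsection{Existence and stability of solitary waves}

\begin{lemma}\label{lem:EL}
Every \(\zeta\in\M_\mu\) is Lipschitz continuous and is the profile of a solitary wave. With \(\psi=K\zeta\), the speed \(c\) of this wave satisfies
\begin{equation}\label{eq:speed}
c\mu=\Gamma_\mu-\norm{\psi_x}_2^2<0 .
\end{equation}
Moreover, \(|\zeta|\le3|\psi|/U\) in \(\Omega\).
\end{lemma}

\begin{proof}
By \eqref{eq:dual} with \(\varphi=\psi\), the function \(\zeta\) minimizes the convex functional \(z\mapsto\int_\Omega(G(y,z)-\psi z)\) over \(\A\cap\{\Q\le\mu\}\). The constraint is strictly satisfied at \(0\in\A\), so the multiplier rule for convex problems \cite[Section 8.3]{luenberger} applies. It gives \(\lambda\ge0\) such that \(\zeta\) minimizes
\[
\int_\Omega\Big(G(y,z)+\tfrac\lambda2z^2-\psi z\Big)
\]
over all \(z\in\A\).

Varying \(z\) on sets of finite measure, we see that \(\zeta\) minimizes the integrand over the interval \(|y+z|\le1\) at almost every point. Comparison with \(z=0\) and \eqref{eq:Glower} give \(|\zeta|\le3|\psi|/U\). The integrand is strictly convex on that interval, with derivative \(\sigma(y+z)-\sigma(y)+\lambda z-\psi\). Therefore
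\begin{equation}\label{eq:steady}
y+\zeta=f\big(\sigma(y)+\lambda y+\psi\big),
\end{equation}
where \(f\) is the inverse of \(s\mapsto\sigma(s)+\lambda s\) on \([-1,1]\), extended by the constants \(\pm1\).

We next show that \(\lambda>0\). Let
\[
F(y,s)=\max_{|y+z|\le1}\Big(sz-G(y,z)-\tfrac\lambda2z^2\Big).
\]
This function is \(C^1\) in \(s\), with bounded derivative. Moreover, \(F_s(y,\psi)=\zeta\), and \(F(y,\psi)=\psi\zeta-G(y,\zeta)-\frac\lambda2\zeta^2\) is integrable over \(\Omega\). The flow force
\[
S(x)=\int_I\Big(\tfrac12\psi_y^2-\tfrac12\psi_x^2-F(y,\psi)\Big)dy
\]
thus belongs to \(L^1(\R)\). Since \(\psi\in H^2\cap H^1_0(\Omega)\), its distributional derivative is \(\int_I\psi_x(-\Delta\psi-\zeta)\,dy=0\). Hence \(S=0\), and
\[
\Gamma_\mu+\lambda\mu=\int_\Omega\Big(\tfrac12|\nabla\psi|^2-F(y,\psi)\Big)=\norm{\psi_x}_2^2 .
\]
This proves that \(\lambda>0\), and it is \eqref{eq:speed} with \(c=-\lambda\).

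The function \(f\) is now Lipschitz continuous. Since \(\zeta\) is bounded, so is \(\nabla\psi\), and \eqref{eq:steady} shows that \(\zeta\) is Lipschitz continuous. Being square integrable, it tends to zero as \(|x|\to\infty\). Finally, \(\sigma(y)+\lambda y+\psi\) is the stream function of \(u-(c,0)\). By \eqref{eq:steady}, the vorticity is constant along the trajectories of this field, so \(\zeta(x-ct,y)\) is a solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:waves} {\rm(i)} and {\rm(ii)}]
Part (i) follows from Lemmas~\ref{lem:compact} and \ref{lem:EL}.

If (ii) fails, there are \(\eta>0\), solutions \(\zeta_n\) and times \(t_n\) such that
\[
\dist_{L^2}(\zeta_n(0),\M_\mu)\to0,\qquad \dist_{L^2}(\zeta_n(t_n),\M_\mu)\ge\eta .
\]
Let \(z_n\) be the projection of \(\zeta_n(t_n)\) onto \(\A\). By Lemma~\ref{lem:conservation},
\[
\norm{z_n-\zeta_n(t_n)}_2=\dist_{L^2}(\zeta_n(0),\A)\to0 .
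\]
The functionals \(\E\) and \(\Q\) are conserved, and they are Lipschitz continuous on bounded sets. Hence \(\E(z_n)\to\Gamma_\mu\) and \(\Q(z_n)\to\mu\). By Lemma~\ref{lem:compact}, \(\dist_{L^2}(z_n,\M_\mu)\to0\) along a subsequence, which is a contradiction.
\end{proof}

\section{Estimates for small solutions}\label{sec:small}
To prove Theorem~\ref{thm:waves} (iii) we need a lower bound that matches Lemma~\ref{lem:trial}. Given \(\zeta\in\A\), we decompose \(\psi=K\zeta\) as
\[
\psi=a(x)U(y)+\phi(x,y),\qquad a=\frac32\int_I\psi\,dy,
\]
so that \(\int_I\phi\,dy=0\). Define a weight and a remainder by
\[
W=\Big(\frac2U+\frac1{16U^2}\Big)^{-1},\qquad \mathcal R=\int_\Omega\big(\phi_y^2+W(\zeta-a)^2\big).
\]
Note that \(0<W\le\min(U/2,16U^2)\) on \(I\).

\begin{lemma}\label{lem:lower}
There is an absolute constant \(C\) such that all \(\zeta\in\A\) satisfy
\[
\E(\zeta)\ge\frac12\norm{\psi_x}_2^2+\frac{\mathcal R}{48}-\int_\R a^4\Big(\frac14\log_+\frac1{|a|}+C\Big)dx .
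\]
\end{lemma}

\begin{proof}
\emph{Removing \(\phi\).} Put \(b=\zeta-a\). Since \(\int_I\phi\,dy=0\), we have \(\int_IU'\phi_y\,dy=0\) and \(\int_I\phi\zeta\,dy=\int_I\phi b\,dy\). The equality case of \eqref{eq:dual} becomes
\[
\E(\zeta)=\frac12\norm{\psi_x}_2^2+\int_\Omega\Big(g(y,a,\zeta)+\tfrac12\phi_y^2-\phi b\Big).
\]
Lemma~\ref{lem:hardy} gives \(\int_\Omega\phi^2/W\le(\frac23+\frac14)\int_\Omega\phi_y^2\), and hence
\[
\int_\Omega\phi b\le\frac{23}{48}\int_\Omega Wb^2+\frac{12}{23}\int_\Omega\frac{\phi^2}W\le\frac{23}{48}\int_\Omega Wb^2+\frac{11}{23}\int_\Omega\phi_y^2 .
\]
It follows that
\[
\E(\zeta)\ge\frac12\norm{\psi_x}_2^2+\frac{\mathcal R}{48}+\int_\Omega h,\qquad h=g(y,a,\zeta)-\tfrac12Wb^2+\tfrac16ya^3,
\]
where we have added a term that is odd in \(y\). It remains to bound \(\int_Ih\,dy\) from below at a fixed \(x\).

\emph{Near the walls.} By \eqref{eq:Glower} and \(W\le U/2\),
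\begin{equation}\label{eq:crude}
h\ge U\Big(\tfrac1{12}(\zeta-3a)^2-\tfrac12a^2\Big)-\tfrac16|a|^3 .
\end{equation}
This settles the case \(a=0\). On the set \(\{U<12|a|\}\), whose measure is at most \(48|a|\), it gives \(h\ge-7|a|^3\). The contribution of this set is therefore at least \(-Ca^4\).

\emph{Away from the walls.} Let \(U\ge12|a|\). If \(|\zeta|\ge6|a|\), then \eqref{eq:crude} gives \(h\ge\frac14Ua^2-\frac16|a|^3\ge0\). If \(|\zeta|\le6|a|\), then \eqref{eq:gexpansion} gives
\[
h\ge\tfrac12Db^2-\tfrac12ya^2b-54a^4\ge-\frac{a^4}{8D}-54a^4,\qquad D=U-W-3|a|\ge\frac U4 .
\]
Furthermore,
\[
\frac1D-\frac1U\le\frac{4(W+3|a|)}{U^2}\le64+\frac{12|a|}{U^2}.
\]
By \eqref{eq:Uintegrals}, the integral of \(h\) over \(\{U\ge12|a|\}\) is at least \(-\frac14a^4\log_+(1/|a|)-Ca^4\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:waves} {\rm(iii)}]
It suffices to consider an arbitrary sequence of minimizers \(\zeta\in\M_\mu\) with \(\mu\to0\). We suppress the index.

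\emph{A priori bounds.} The definition of \(a\) gives \(\norm{a}_2^2\lesssim\mu\) and \(\norm{a'}_2\lesssim\norm{\psi_x}_2\). We also have
\[
a^4\log_+(1/|a|)\le\ell a^4+a^4\log_+(\mu/|a|)\le\ell a^4+\mu^2a^2 .
\]
Lemma~\ref{lem:lower} thus yields
\begin{equation}\label{eq:lower}
0>\Gamma_\mu\ge\frac12\norm{\psi_x}_2^2+\frac{\mathcal R}{48}-\Big(\frac\ell4+C\Big)\norm{a}_4^4-C\mu^3 .
\end{equation}
Since \(\norm{a}_4^4\le\norm{a}_2^3\norm{a'}_2\lesssim\mu^{3/2}\norm{\psi_x}_2\), we conclude that
\begin{equation}\label{eq:apriori}
\norm{\psi_x}_2^2+\mathcal R\lesssim\mu^3\ell^2 .
\end{equation}
For fixed \(\delta\in(0,1)\), the weight \(W\) is bounded below on \(\{|y|<1-\delta\}\), and so
\begin{equation}\label{eq:interior}
\int_{\{|y|<1-\delta\}}(\zeta-a)^2=o(\mu).
\end{equation}
As \(\norm{\zeta}_2^2=2\mu\) and \(\delta\) is arbitrary, it follows that \(\norm{a}_2^2\le(1+o(1))\mu\).

\emph{The limiting profile.} Let \(\tilde a=\frac{15}4\int_IU\psi\,dy\). The Cauchy--Schwarz inequality gives \(\frac4{15}\norm{\tilde a'}_2^2\le\norm{\psi_x}_2^2\). By Poincar\'e's inequality,
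\[
\norm{\tilde a-a}_2^2\lesssim\norm{\phi}_2^2\lesssim\mathcal R=o(\mu).
\]
Let \(A\) and \(\tilde A\) correspond to \(a\) and \(\tilde a\) under the scaling \eqref{eq:scaling}. Both are bounded in \(H^1(\R)\) by \eqref{eq:apriori}. Their difference tends to zero in \(L^2(\R)\), and hence in \(L^4(\R)\). Moreover, \(\limsup\norm{\tilde A}_2\le1\). Dividing \eqref{eq:lower} by \(\mu^3\ell^2\), we obtain
\begin{align*}
\frac{\Gamma_\mu}{\mu^3\ell^2}&\ge\frac{\norm{\psi_x}_2^2}{2\mu^3\ell^2}-\frac14\norm{\tilde A}_4^4-o(1)\\
&\ge\E_0(\tilde A)-o(1)\ge-\frac5{128}\norm{\tilde A}_2^6-o(1)\ge-\frac5{128}-o(1).
\end{align*}
By \eqref{eq:upper}, every member of this chain tends to \(-\frac5{128}\). In particular \(\norm{\tilde A}_2\to1\), and Proposition~\ref{prop:cubic} shows that \(\tilde A\to A_*\) in \(H^1(\R)\), up to translations and signs. The same convergence holds for \(A\) in \(L^2(\R)\).

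By \eqref{eq:interior}, the integral of \(\zeta^2\) over \(\{|y|<1-\delta\}\) is now \(2(1-\delta)\mu+o(\mu)\). The integrals of \(\zeta^2\) and of \(a^2\) over the rest of \(\Omega\) are therefore both \(2\delta\mu+o(\mu)\). Since \(\delta\) is arbitrary, \(\int_\Omega(\zeta-a)^2=o(\mu)\). This proves the assertion about the profile.

\emph{The wave speed.} The same chain shows that
\[
\frac{\norm{\psi_x}_2^2}{\mu^3\ell^2}\to\frac4{15}\norm{A_*'}_2^2=\frac{10}{128}.
\]
By \eqref{eq:speed}, \(c/(\mu^2\ell^2)\to-\frac5{128}-\frac{10}{128}=-\frac{15}{128}\).

\emph{The amplitude.} The maximum principle gives \(\norm{\psi}_\infty\le\frac12\norm{\zeta}_\infty\). Hence \(\norm{\zeta}_\infty\gtrsim\norm{a}_\infty\simeq\mu\ell^{1/2}\).

For the reverse bound, extend \(\psi\) to \(\R^2\) by odd reflections. The interior gradient estimate for Poisson's equation gives \(\norm{\nabla\psi}_\infty\lesssim r^{-1}\norm{\psi}_\infty+r\norm{\zeta}_\infty\) for all \(r>0\). Optimizing in \(r\) and using the last assertion of Lemma~\ref{lem:EL}, we find
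\[
\norm{\zeta}_\infty\le6\norm{\nabla\psi}_\infty\lesssim\norm{\psi}_\infty^{1/2}\norm{\zeta}_\infty^{1/2}.
\]
Thus \(\norm{\zeta}_\infty+\norm{\nabla\psi}_\infty\lesssim\norm{\psi}_\infty\). In particular, \(|\psi|\ge\frac12\norm{\psi}_\infty\) on some disc in \(\Omega\) whose radius is independent of \(\mu\). Taking the \(L^2\)-norm of \(\psi=aU+\phi\) over this disc gives
\[
\norm{\zeta}_\infty\lesssim\norm{\psi}_\infty\lesssim\norm{a}_\infty+\norm{\phi}_2\lesssim\mu\ell^{1/2}+\mu^{3/2}\ell\lesssim\mu\ell^{1/2}.\qedhere
\]
\end{proof}

\section{General concave profiles}\label{sec:general}
We now let \(U\) satisfy Assumption U, and allow constants to depend on \(U\). Extend \(U\) smoothly to \(\R\) so that \(m=-U''\) is positive, and constant outside a compact set. Then \(U\) is positive exactly on \(I\). The background vorticity \(\bar\omega=-U'\) has a smooth inverse \(Y\colon\R\to\R\), and \(Y'\simeq1\).

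For \(\theta\in C^1(\R)\), define
\begin{equation}\label{eq:Gtheta}
G_\theta(y,z)=\int_0^z\big(\theta(Y(\bar\omega(y)+s))-\theta(y)\big)\,ds .
\end{equation}
Let \(G=G_\sigma\), where \(\sigma'=U_+\) as before, and let \(P=G_\theta\) with \(\theta(y)=y\). Set
\[
\E(\zeta)=\int_\Omega G(y,\zeta)-\frac12\langle\zeta,K\zeta\rangle,\qquad \Q(\zeta)=\int_\Omega P(y,\zeta),\qquad \mathcal O=\{\E<0\}.
\]
For Poiseuille flow these are the earlier definitions. In general \(P(y,z)\simeq z^2\), and
\begin{equation}\label{eq:Ggeneral}
G(y,z)=\int_0^z(z-s)\,n_+(\bar\omega(y)+s)\,ds,\qquad n=(U/m)\circ Y .
\end{equation}
The function \(n\) is smooth, and its positive part \(n_+\) is bounded and Lipschitz continuous. Thus \(\E\) is continuous on \(L^2(\Omega)\), and \(\mathcal O\) is open. Both \(\E\) and \(\Q\) are conserved, see Appendix~\ref{app:conservation}. Only two steps of Section~\ref{sec:damping} need to be replaced.

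\begin{lemma}\label{lem:supgeneral}
If \(\E(\zeta)<0\), then \(\norm{K\zeta}_\infty\gtrsim\E(\zeta)^2/\Q(\zeta)^2\).
\end{lemma}

\begin{proof}
Let \(\psi=K\zeta\) and \(r=\norm{\psi}_\infty^{1/2}\). By \eqref{eq:Ggeneral}, \(G\ge\frac U{2m}z^2-C|z|^3\). Take \(\lambda=C_1r\), with \(C_1\) sufficiently large. Then \(G+\lambda P\ge\frac U{2m}z^2\) for \(|z|\le r\), and \(\lambda P\ge|\psi z|\) for \(|z|\ge r\). In both cases,
\[
G+\lambda P-\psi z\ge-\frac{m\psi^2}{2U}.
\]
The identity \eqref{eq:groundstate} with \(v=U\) gives \(\int_\Omega m\psi^2/U\le\int_\Omega\psi_y^2\). As in Lemma~\ref{lem:sup}, we conclude that \(\E(\zeta)+\lambda\Q(\zeta)\ge0\).
\end{proof}

\begin{lemma}\label{lem:datageneral}
Let \(\eta>0\) and \(A(X)=\eta Xe^{-X^2}\). There is a polynomial \(\chi\) such that
\[
\zeta(x,y)=a(x)m(y)+a(x)^2\chi(y),\qquad a(x)=\eps A(\eps x),
\]
satisfies \(\E(\zeta)<0\) for all sufficiently small \(\eps>0\).
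\end{lemma}

\begin{proof}
Let \(\chi\) be any polynomial, and take \(\eps\) so small that \(\norm{a}_\infty(1+\norm{\chi}_{L^\infty(I)})\le1\). Then \(|\zeta|\lesssim|a|\), with a constant independent of \(\chi\).

Replacing \(n_+\) by \(n\) in \eqref{eq:Ggeneral} changes \(G(y,\zeta)\) only where \(1-|y|\lesssim|a|\), and there the change is \(O(|a|^3)\). Taylor's formula therefore gives
\[
\int_IG(y,\zeta)\,dy\le\int_I\Big(\frac U{2m}\zeta^2+\frac{q}{6m^2}\zeta^3\Big)dy+C_0a^4,\qquad q=m\Big(\frac Um\Big)',
\]
where \(C_0\) does not depend on \(\chi\).

We insert this into \eqref{eq:dual}, with \(\varphi=aU\). Since \(\int_IU'^2=\int_ImU\), the quadratic terms without \(x\)-derivatives combine to \(\frac U{2m}(\zeta-am)^2\). The term proportional to \(a^3\) has integral zero, because \(a\) is odd. We obtain, as \(\eps\to0\),
\[
\eps^{-3}\E(\zeta)\le\frac12\norm{A'}_2^2\int_IU^2\,dy+\Big(C_0+\frac12\int_I\Big(\frac Um\chi^2+q\chi\Big)dy\Big)\norm{A}_4^4+o(1).
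\]

The last integral is a continuous function of \(\chi\in L^2(I)\). If \(\chi=-mq/(2U)\) on \(\{U\ge s\}\) and \(\chi=0\) elsewhere, it equals
\[
-\frac14\int_{\{U\ge s\}}\frac{mq^2}U\,dy .
\]
This tends to \(-\infty\) as \(s\to0\), since \(q(\pm1)=U'(\pm1)\ne0\). Polynomials are dense in \(L^2(I)\), so some polynomial \(\chi\) makes the upper bound for \(\eps^{-3}\E(\zeta)\) negative for all small \(\eps\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Since \(\Q\simeq\norm{\cdot}_2^2\), Lemma~\ref{lem:supgeneral} implies the conclusion of Lemma~\ref{lem:vanishing}. The proof of \eqref{eq:nodamping} is then the one given for Theorem~\ref{thm:damping}.

It remains to estimate the data of Lemma~\ref{lem:datageneral}. We have \(\norm{a}_1=\eta\) and \(\norm{a}_\infty=O(\eps)\). Each \(x\)-derivative, and the second factor of \(a\) in the term \(a^2\chi\), contributes a further factor \(\eps\). For fixed \(\eta\) and \(k\), it follows that
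\[
\limsup_{\eps\to0}\big(\norm{\zeta}_{W^{k,1}}+\norm{\zeta}_{W^{k,\infty}}\big)\le\eta\norm{m}_{W^{k,1}(I)} .
\]
If \(U\) is entire, Cauchy's estimates for \(A\), \(A^2\), \(m\) and \(\chi\) show that the series defining \(\norm{\zeta}_\rho\) converges uniformly for \(\eps\le1\). Hence
\[
\limsup_{\eps\to0}\norm{\zeta}_\rho\le\eta\sum_{j\ge0}\frac{\rho^j}{j!}\norm{m^{(j)}}_{L^1(I)} .
\]
Since \(\eta>0\) is arbitrary, the theorem follows.
\end{proof}

\appendix
\section{Conservation laws}\label{app:conservation}
We prove Lemma~\ref{lem:conservation}, treating \(\E\) and \(\Q\) in the generality of Section~\ref{sec:general}. Let \(\zeta\) be a solution, and let \(\theta\) be either \(\sigma\) or the identity. By \eqref{eq:Gtheta},
\[
G_\theta(y,\zeta)=\Theta(y,\omega),\qquad \Theta(y,\omega)=\int_{\bar\omega(y)}^{\omega}\big(\theta(Y(s))-\theta(y)\big)\,ds,
\]
and \(\Theta_y(y,\omega)=-\theta'(y)\zeta\). Along a trajectory, \(\omega\) is constant and \(\dot y=-\psi_x\). The flow preserves area, and \(\zeta\psi_x\) is integrable over \(\Omega\), locally uniformly in time. Fubini's theorem therefore gives
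\begin{equation}\label{eq:local}
\frac d{dt}\int_\Omega G_\theta(y,\zeta)=\int_\Omega\theta'(y)\,\zeta\psi_x .
\end{equation}
For \(\theta(y)=y\), the right-hand side equals \(\int_\Omega\nabla\psi\cdot\nabla\psi_x=0\). Thus \(\Q\) is conserved.

In the sense of distributions, \(\zeta_t=-\nabla\cdot(u\zeta)+m\psi_x\). Since \(u\) is bounded, \(\zeta\) is locally Lipschitz continuous in time with values in \(H^{-1}(\Omega)\). Using \(u\cdot\nabla\psi=U\psi_x\), we obtain
\[
\frac d{dt}\,\frac12\langle\zeta,K\zeta\rangle=\int_\Omega\zeta\,u\cdot\nabla\psi+\int_\Omega m\,\psi\psi_x=\int_\Omega U\zeta\psi_x .
\]
This equals the right-hand side of \eqref{eq:local} for \(\theta=\sigma\), so \(\E\) is conserved.

Finally, for Poiseuille flow, \(\dist_{L^2}(\zeta,\A)=\norm{(|\omega|-1)_+}_2\). This is constant in time because \(\omega\) is transported by an area-preserving flow. \qed

\end{document}
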